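\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sho}{\mathscr{O}}
\newcommand{\MK}{\mathfrak{M}}
\newcommand{\NL}{\mathfrak{N}}
\newcommand{\Ml}{\mathsf{M}}
\newcommand{\Num}{\mathsf{N}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Mukai}{\widetilde{\mathrm{H}}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Stwo}{\mathfrak{S}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
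\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Bridgeland--Enriques general K3 surfaces over arbitrary bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article determines, over any field, the polarized K3 surfaces $(S,h)$ of degree $2t\geq4$ with a derived autoequivalence of finite order acting as $-1$ on primitive cohomology. They are the surfaces that avoid one of Liu's explicit unions of Noether--Lefschetz divisors and on which $6h$ is the class of a line bundle. This extends Liu's description of the Bridgeland--Enriques general locus to all fields and removes its stability hypothesis. For odd $t$, the resulting involutions glue over a base scheme exactly when the Hodge bundle is a square. In every degree where they exist, there is a complex family over which they do not glue.
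\end{abstract}

\maketitle

\section{Introduction}
This article studies the derived symmetries of polarized K3 surfaces that act as $-1$ on primitive cohomology, over arbitrary fields and in families.

For a complex K3 surface of Picard rank one and degree $2t$, the non-trivial autoequivalences of finite order were classified by Fan and Lai \cite{FL23}. They are involutions, and they exist exactly when $-1$ is a square modulo $t$. Liu \cite{Liu26} proved that they generate $\Stwo$-actions, whose equivariant categories are Enriques categories in the sense of Bayer and Perry \cite{BP23}. Using Huybrechts' description of the stabilizers of stability conditions \cite{Hu16}, Liu then followed these actions through the complex moduli space.

\subsection{The Bridgeland--Enriques general locus over a field}
Fix $t\geq2$, and let $\MK_{2t}$ be the moduli stack over $\bz$ of polarized K3 surfaces $(S,h)$ of degree $2t$. As usual, $h$ is a section of the Picard scheme and need not come from a line bundle.

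Call an integer $a$ \emph{admissible} if $a^2+1=mt$ for some $m\in\bz$. Let $\NL_a\subset\MK_{2t}$ be the closed locus of surfaces that have, over the algebraic closure, a divisor class $D$ with
\begin{equation}\label{eq:NL}
D\cdot h=2ar,\qquad D^2=2mr^2-2\qquad\text{for some integer }0<r<\sqrt t,
\end{equation}
and let $\MK_{2t,a}$ be its open complement. Replacing $D$ by $D+rh$ shows that these loci depend only on $a$ modulo $t$, so we normally take $1\leq a\leq t$.

Liu's Bridgeland--Enriques general locus is the union of the open subsets of the complex moduli space on which a fixed isometry of $\HH^0\oplus\bz h\oplus\HH^4$ is realized by involutions that fix a stability condition and give Enriques categories. The main theorem of \cite{Liu26}, Theorem 1.3 there, identifies it with the set of complex points of $\bigcup_a\MK_{2t,a}$. We use the following pointwise notion.

\begin{definition}
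Let $(S,h)$ be a polarized K3 surface over a field $k$. An autoequivalence of $\Db(S)$ is \emph{anti-primitive} if it acts as $-1$ on $h^\perp\subset\HH^2(S_{\bar k},\bq_\ell(1))$. The pair $(S,h)$ is \emph{Bridgeland--Enriques general over $k$} if $\Db(S)$ carries a $k$-linear $\Stwo$-action whose generator is anti-primitive and fixes a geometric stability condition on $S_{\bar k}$.
\end{definition}

\begin{theorem}[Section \ref{ss:main}]\label{thm:main}
For a polarized K3 surface $(S,h)$ of degree $2t\geq4$ over any field $k$, the following are equivalent.
\begin{enumerate}
\item $\Db(S)$ has a $k$-linear anti-primitive autoequivalence of finite order.
\item $(S,h)$ is Bridgeland--Enriques general over $k$.
\item $(S,h)$ lies in $\MK_{2t,a}$ for some admissible $a$, and $6h$ is the class of a line bundle on $S$.
\end{enumerate}
\end{theorem}

The characteristic may be $2$ or divide $t$. For $k=\bc$ we recover Liu's locus. Condition (1) characterizes it with no reference to stability conditions, group actions or open sets of moduli.

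\begin{example}
The condition on $6h$ is automatic if $t$ is odd or if $S(k)\neq\varnothing$. It fails for a smooth anticanonical surface in a Severi--Brauer threefold of period $4$ over $\bq$, although this surface is geometrically a smooth quartic. It also fails, for every even $t$ with an admissible $a$, for the generic polarized K3 surface over the function field of the moduli space. Indeed, the Brauer class of $h$ has order $\gcd(t+2,12)$ there by \cite{PI26}, and $4$ divides $t+2$.
\end{example}

\begin{remark}
Over $\bc$, the implication (1)$\Rightarrow$(2) is predicted, for involutions generating an action, by \cite[Conjecture A.4]{Liu26}. We do not prove that the given autoequivalence itself fixes a stability condition. Fan, Lee and Li \cite{FLL26} have announced the related contractibility of the distinguished component of the stability manifold for complex K3 surfaces. Our proof uses only the Picard rank one case, due to Bayer and Bridgeland \cite{BB17}.
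\end{remark}

\subsection{The distinguished autoequivalence}
Let $\phi_a$ be the involution of the Mukai lattice that fixes $(0,h,-2a)$ and $(1,0,-m)$ and is $-1$ on their orthogonal complement. Liu realizes $\phi_a$ at the complex points of $\MK_{2t,a}$ by a universal bundle. We extend this construction to the whole stack, including $\NL_a$.

\begin{theorem}[Section \ref{ss:construction}]\label{thm:dist}
Let $a$ be admissible. Every polarized K3 surface $(S,h)$ of degree $2t$ over an algebraically closed field has a unique autoequivalence $\Pi_a$ which induces $\phi_a$ and for which every $\Pi_a(\sho_x)[-1]$ is a Gieseker stable sheaf. These autoequivalences come from a relative kernel \'etale locally on $\MK_{2t}$. On $\MK_{2t,a}$ the functor $\Pi_a$ is an involution fixing a geometric stability condition. On $\NL_a$ it has infinite order.
\end{theorem}

We call an autoequivalence with the two defining properties of $\Pi_a$ \emph{distinguished}.

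\subsection{Group actions in families}
Let $\pi\colon\cS\to B$ be a polarized family with fibers in $\MK_{2t,a}$. When $B$ is a smooth complex variety and $h$ is a line bundle, \cite[Theorem 1.5]{Liu26} gives a relative autoequivalence whose square is the tensor product with an unspecified line bundle on $B$. By \cite{BP23} it generates an action \'etale locally. We study the global obstruction over any scheme $B$.

Write $\lambda=\pi_*\omega_{\cS/B}$ for the Hodge bundle, and $\alpha\in\HH^2(B,\Gm)$ for the obstruction to representing $h$ by a line bundle.

\begin{theorem}[Section \ref{ss:ob}]\label{thm:ob}
There is a class $\ob\in\HH^2(B,\mu_2)$ which vanishes if and only if some $B$-linear $\Stwo$-action on the perfect complexes on $\cS$ is generated by $\Pi_a$ on each geometric fiber. The isomorphism classes of such actions then form a torsor under $\HH^1(B,\mu_2)$. Moreover:
\begin{enumerate}
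\item the image of $\ob$ in $\HH^2(B,\Gm)$ is $6\alpha$;
\item if $t$ is odd, or if some section $D$ of $\Pic_{\cS/B}$ has $D\cdot h$ odd, then $\ob=c_1(\lambda)$. In these cases the action exists if and only if $\lambda$ is a square in $\Pic(B)$.
\end{enumerate}
\end{theorem}

For odd $t$ this leads to a version of Theorem \ref{thm:main} over any connected scheme (Corollary \ref{cor:odd}). For even $t$, part (1) determines $\ob$ when $\Pic(B)/2=0$, for example over a local ring. We have no closed formula for $\ob$ covering all families with $t$ even. However, the obstruction occurs in every degree.

\begin{theorem}[Section \ref{ss:example}]\label{thm:example}
For every $t\geq2$ and every admissible $a$, there is a family over a complex Enriques surface, polarized by a line bundle and with fibers in $\MK_{2t,a}$, on which no relative involution induces $\phi_a$.
\end{theorem}

\begin{remark}
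It is reported in \cite[Remark 1.6]{Liu26} that work in preparation will make the local actions global. Theorem \ref{thm:example} shows that this requires a base change in general.
\end{remark}

\subsection{Organization}
Section \ref{s:prelim} collects the results that we quote. Section \ref{s:dist} constructs $\Pi_a$, and Section \ref{s:fam} studies it in families. Section \ref{s:fin} treats arbitrary anti-primitive autoequivalences of finite order by means of a mod $2$ residue, and proves Theorem \ref{thm:main}.

\subsection{Conventions}
Polarizations are ample and primitive, and $H$ denotes a line bundle representing $h$. The prime $\ell$ differs from the characteristic. Cohomology with coefficients in $\mu_2$ is flat cohomology. Functors are derived, and autoequivalences are taken up to isomorphism and identified with their Fourier--Mukai kernels. A \emph{root} is a class of square $-2$. A stability condition is \emph{geometric} if all skyscraper sheaves are stable of the same phase.

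\section{K3 Surfaces and Their Derived Categories}\label{s:prelim}
This section fixes notation and states the known results used below.

\subsection{The moduli stack}
\begin{theorem}\label{thm:K3}
Let $k$ be an algebraically closed field and, in positive characteristic, let $W$ be its ring of Witt vectors.
\begin{enumerate}
\item $\MK_{2t}$ is a Deligne--Mumford stack of finite type. It is a flat local complete intersection of relative dimension $19$ over $\bz$, smooth over $\bq$, with generically smooth fibers \cite{De81,Og79,Ri06,Bra}. Hence it is normal, as is its base change to $W$.
\item The scheme of isomorphisms between two families of K3 surfaces with ample classes is finite over the base \cite{MM64,Ri06}. Hence, over a normal integral base, a polarized isomorphism of generic fibers extends.
\item For a K3 surface $S$ over $k$, one has $\HH^0(S,T_S)=0$ \cite{RS76}, and $\Aut(S)$ acts faithfully on $\HH^2(S,\bq_\ell)$ \cite{Ke16}. A primitive class in $\NS(S)$ stays primitive in $\HH^2(S,\bz_\ell(1))$ and in $\HH^2_{\mathrm{cris}}(S/W)$ \cite{De81}.
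\item In positive characteristic, a K3 surface with two line bundles, one of them ample, lifts to a finite extension of $W$ \cite[Proposition A.1]{LO15}, \cite{Bra}.
\end{enumerate}
\end{theorem}

By (4), the locus $\NL_a$ is the closure of its generic fiber. Thus $\MK_{2t,a}$ is dense in every fiber of $\MK_{2t}\to\Spec\bz$.

\subsection{Kernels in families}
A \emph{kernel} for a family $\cS\to B$ is a perfect complex $P$ on $\cS\times_B\cS$. We write $\Phi_P$ for its transform, $*$ for convolution and $\one$ for the structure sheaf of the diagonal. A kernel is invertible for $*$ if and only if it gives an equivalence on each geometric fiber. A \emph{relative involution} is a kernel with $P*P\cong\one$.

\begin{lemma}\label{lem:rigid}
Let $P$ and $P'$ be invertible kernels. The set of points of $B$ where their geometric fibers are isomorphic is open. If it is all of $B$, then $P'\cong P\otimes L$ for a line bundle $L$ on $B$. The automorphisms of $P$ are the units on $B$.
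\end{lemma}
\begin{proof}
At a point $b$ of this set, $\Ext^i(P_b,P'_b)=\Ext^i(\one,\one)$. This vanishes for $i<0$ and is one-dimensional for $i=0$. It vanishes for $i=1$ because $\HH^1(\sho)=\HH^0(T)=0$. By cohomology and base change, the relative $\Hom$ from $P$ to $P'$ is a line bundle $L$ near $b$, and commutes with base change. The evaluation $P\otimes L\to P'$ is an isomorphism at $b$, hence near $b$.
\end{proof}

Since their negative $\Ext$ groups vanish, invertible kernels satisfy flat descent \cite{Li06}.

\subsection{The Mukai lattice}
Let $(S,H)$ be a polarized K3 surface of degree $2t$ over an algebraically closed field. The lattice $\Num(S)=\bz\oplus\NS(S)\oplus\bz$ has the pairing
\[
\langle(r,D,s),(r',D',s')\rangle=D\cdot D'-rs'-r's,
\]
and $\chi(E,F)=-\langle v(E),v(F)\rangle$. Put $\Ml=\bz\oplus\bz H\oplus\bz$. An anti-primitive autoequivalence preserves $\Ml$, which is the part of $\Num(S)$ orthogonal to the primitive cohomology.

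For $a$ admissible, consider the following vectors of $\Ml$:
\[
w_1=(0,H,-2a),\quad w_2=(1,0,-m),\quad v_0=(t,-aH,a^2),\quad \xi_a=(t,-aH,tm).
\]
For $x=(r,D,s)$ put
\[
d(x)=\langle x,w_1\rangle=D\cdot H+2ar,\qquad e(x)=\langle x,w_2\rangle=mr-s,\qquad Z=\frac{-a+\sqrt{-1}}{t}\,d+e.
\]
The function $Z$ is the central charge $Z_{t,a}$ of \cite{Liu26}. We have $w_1^2=2t$, $\langle w_1,w_2\rangle=2a$ and $w_2^2=2m$. With $d=d(x)$ and $e=e(x)$, it follows that
\begin{align}
\phi_a(x)&=-x+(md-ae)w_1+(te-ad)w_2,\label{eq:phi}\\
\langle x,\phi_a(x)\rangle+x^2&=md^2-2ade+te^2=t|Z(x)|^2.\label{eq:norm}
\end{align}
In particular $Z\circ\phi_a=Z$ and $\phi_a(0,0,1)=-v_0$, so that $v_0^2=0$, $d(v_0)=0$ and $e(v_0)=1$. On $\Ml$ the isometry $\phi_a$ is the reflection in the primitive vector $\xi_a$, which satisfies $\xi_a^2=-2t$ and $\langle\xi_a,\Ml\rangle\subset t\bz$.

The $(-1)$-eigenlattice of $\phi_a$ in $\Num(S)$ is $\ker Z$, and it is negative definite. For $x=(r,D,s)\in\ker Z$ one computes
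\begin{equation}\label{eq:ker}
\langle x,v_0\rangle=-r,\qquad\langle x,\xi_a\rangle=-2r.
\end{equation}
The next lemma is the computation behind \cite[Proposition 3.18]{Liu26}.

\begin{lemma}\label{lem:root}
One has $(S,H)\in\NL_a$ if and only if $\ker Z$ contains a root.
\end{lemma}
\begin{proof}
The roots in $\ker Z$ are the vectors $(r,-D,mr)$ with $D\cdot H=2ar$ and $D^2=2mr^2-2$. Since $H$ is ample, $r\neq0$. The Hodge index theorem gives $r^2\leq t$. Equality would force $tD=arH$, hence $t\mid r$, which is impossible for $r^2=t\geq2$.
\end{proof}

\subsection{Complex K3 surfaces of Picard rank one}
\begin{theorem}\label{thm:rank1}
Let $S$ be a complex K3 surface of Picard rank one and degree $2t\geq4$.
\begin{enumerate}
\item For each admissible $a\in[1,t]$ there is a distinguished involution $\Pi_a$, and it generates an $\Stwo$-action \cite[Propositions 3.9 and 3.27, Theorem 3.21]{Liu26}.
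\item Every non-trivial autoequivalence of finite order is conjugate to one of these $\Pi_a$ \cite{FL23}, \cite[Proposition 3.9]{Liu26}.
\item The group $\Aut^0$ of cohomologically trivial autoequivalences is the product of the even shifts and the free group on the squares of the twists in spherical vector bundles \cite[Theorem 1.4]{BB17}. These bundles are stable and determined by their Mukai vectors \cite{Mu87}.
\end{enumerate}
\end{theorem}

\section{The Distinguished Autoequivalence}\label{s:dist}
This section proves Theorem \ref{thm:dist}. We fix an admissible $a$. Until Section \ref{ss:construction}, $(S,H)$ is any polarized K3 surface of degree $2t$ over an algebraically closed field.

\subsection{Two hearts}
\begin{lemma}\label{lem:bog}
A slope semistable sheaf $G$ with $d(G)=0$ has $e(G)\geq0$. If $G$ is slope stable and $d(G)=e(G)=0$, then $G$ is spherical.
\end{lemma}
\begin{proof}
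We may assume that $G$ is slope stable of rank $r$. Serre duality and the Hodge index theorem give $-2\leq v(G)^2\leq2re(G)-2r^2/t$. Thus $re(G)>-1$. If $e(G)=0$, then $v(G)^2=-2$.
\end{proof}

Let $\cR$ be the category of slope semistable sheaves with $d=e=0$. By Lemma \ref{lem:bog}, it is the category of Gieseker semistable sheaves with a fixed reduced Hilbert polynomial. It is abelian of finite length, and its simple objects are slope stable and spherical.

\begin{lemma}\label{lem:R}
One has $\cR\neq0$ if and only if $(S,H)\in\NL_a$.
\end{lemma}
\begin{proof}
A simple object of $\cR$ gives a root in $\ker Z$. Conversely, let $(r,D,s)\in\ker Z$ be a root with $r>0$. In characteristic zero it is the class of a slope semistable sheaf by Yoshioka's existence theorem, see \cite[Section 5]{Bri08}. In positive characteristic, lift $(S,H,D)$ and specialize such a sheaf, using the properness of the relative moduli space \cite{La04}.
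\end{proof}

Reduced Hilbert polynomials of torsion-free sheaves are ordered lexicographically by $(d/r,-e/r)$. Let $\cT^+$ consist of the sheaves whose torsion-free Gieseker Harder--Narasimhan factors all have $(d,-e)>(0,0)$. Define $\cT^-$ in the same way with $\geq$. These give torsion pairs $(\cT^\pm,\cF^\pm)$ and tilted hearts $\cA^\pm=\langle\cF^\pm[1],\cT^\pm\rangle$.

By Lemma \ref{lem:bog}, a semistable factor has $(d,-e)>(0,0)$ exactly when $d>0$. So $\cA^+$ is Bridgeland's heart for the slope $-2a$. Also $\cT^+\subset\cT^-$, and $\cF^-$ consists of the $F\in\cF^+$ with $\Hom(\cR,F)=0$. The definitions give
\begin{equation}\label{eq:pos}
E\in\cA^\pm\quad\Longrightarrow\quad d(E)\geq0,\ \text{ and }\ e(E)\leq0\ \text{ if }\ d(E)=0.
\end{equation}
The objects with $d=e=0$ form the Serre subcategories $\cR[1]\subset\cA^+$ and $\cR\subset\cA^-$.

\begin{lemma}\label{lem:trivial}
An autoequivalence $\Theta$ that preserves $\cA^+$ and acts trivially on $\ell$-adic cohomology is the identity.
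\end{lemma}
\begin{proof}
The object $\Theta(\sho_x)\in\cA^+$ has $d=0$, so its zeroth cohomology sheaf has finite length. Its Mukai vector is $(0,0,1)$, so it is a skyscraper sheaf. Therefore $\Theta=g_*(L\otimes-)$ for an automorphism $g$ and a line bundle $L$ \cite[Corollary 5.23]{Hu06}. The action on $v(\sho_S)$ shows that $L$ is trivial, and $g=\id$ by Theorem \ref{thm:K3}(3).
\end{proof}

\begin{lemma}\label{lem:simple}
If $E$ is a Gieseker stable sheaf with $v(E)=v_0$, then $E[1]$ is a simple object of $\cA^-$.
\end{lemma}
\begin{proof}
We have $E[1]\in\cA^-$, with $d=0$ and $e=-1$. If it is not simple, then by \eqref{eq:pos} it has a non-zero subobject or quotient in $\cR$. Since $\Hom(E[1],\cR)=0$, it has a simple subobject $A\in\cR$. The quotient is $G[1]$, where $G\in\cF^-$ is an extension of $A$ by $E$.

Every non-zero subsheaf of $G$ has $d\leq0$, and has $e\geq1$ if $d=0$. Apply this to the kernel and the image of an endomorphism of $G$. As $d(G)=0$ and $e(G)=1$, one of them vanishes. Hence $G$ has only scalar endomorphisms, and $v(G)^2\geq-2$. But \eqref{eq:ker} gives $v(G)^2=-2-2\operatorname{rk}A$, a contradiction.
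\end{proof}

The next argument adapts \cite[Section 10]{Bri08} to a central charge that may vanish on non-zero objects of the heart.

\begin{proposition}\label{prop:heart}
Let $S'$ be a K3 surface, and let $\Phi\colon\Db(S')\to\Db(S)$ be an equivalence such that each $\Phi(\sho_y)[-1]$ is a Gieseker stable sheaf of class $v_0$.
\begin{enumerate}
\item One has $d(\Phi\sho_C)>0$ for every curve $C\subset S'$.
\item If $S'=S$ and $Z\circ\Phi=Z$, then $\Phi(\cA^+)=\cA^-$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:simple}, every $\sho_y$ is simple in the heart $\cB=\Phi^{-1}\cA^-$. Let $F\in\cB$. If a sheaf of finite length $n$ is a subobject of $F$, then $\mathcal H^{-1}(\Phi F)$ has a subsheaf of rank $nt$. So $F$ has a maximal subobject of this kind, and the quotient $F'$ satisfies $\Hom(\sho_y,F')=0$ for all $y$.

By Serre duality $\Hom(F',\sho_y[i])=0$ for $i\neq0,1$. Hence $F'$ is a complex of vector bundles in degrees $-1$ and $0$. It follows that $F$ has cohomology only in these degrees, and that $\mathcal H^{-1}(F)$ is torsion-free. Therefore $\cB$ is the tilt of $\Coh(S')$ at a torsion pair $(\cT',\cF')$, and $\cT'$ contains all torsion sheaves.

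(1) By \eqref{eq:pos} we have $d(\Phi\sho_C)\geq0$. Suppose that equality holds. A subsheaf $I\subset\sho_C$ of colength $n$ lies in $\cB$, with $d(\Phi I)=0$ and $e(\Phi I)=e(\Phi\sho_C)+n$. This contradicts \eqref{eq:pos} for large $n$.

(2) Now \eqref{eq:pos} holds on $\cB$. In particular $d\leq0$ on $\cF'$, which gives $\cT^+\subset\cT'$. If the inclusion is strict, there is a non-zero $G\in\cT'\cap\cF^+$. It has $d(G)=0$, so it is slope semistable and $e(G)\geq0$. A non-zero map $G\to\sho_y$ is surjective in $\cB$. Its kernel has $d=0$ and $e=e(G)+1>0$, contradicting \eqref{eq:pos}. So $\cB=\cA^+$.
\end{proof}

\begin{corollary}\label{cor:dist}
There is at most one distinguished autoequivalence $\Pi$. It satisfies $\Pi(\cA^+)=\cA^-$ and $\Pi(\cR)=\cR[-1]$. If $(S,H)\in\NL_a$, it has infinite order. Otherwise it is an involution, and it fixes the geometric stability condition $(Z,\cA^+)$.
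\end{corollary}
\begin{proof}
Proposition \ref{prop:heart} gives $\Pi(\cA^+)=\cA^-$, and uniqueness follows from Lemma \ref{lem:trivial}. Restricting to objects with $Z=0$ gives $\Pi(\cR[1])=\cR$. So $\Pi$ has infinite order if $\cR\neq0$.

If $\cR=0$, then $\cA^+=\cA^-$, and $\Pi^2\cong\id$ by Lemma \ref{lem:trivial}. In this case $Z$ is a stability function on $\cA^+$ by \eqref{eq:pos}. It has the Harder--Narasimhan property by \cite[Proposition 7.1]{Bri08}, whose proof does not depend on the ground field. The quadratic form $x^2+2t|Z(x)|^2$ is negative definite on $\ker Z$. It is non-negative on stable objects, because they have $x^2\geq-2$ and $t|Z(x)|^2\geq1$ by \eqref{eq:norm}. This gives the support property. Skyscraper sheaves have $Z=-1$, so they are simple in $\cA^+$ and hence stable. We conclude by Lemma \ref{lem:R}.
\end{proof}

\subsection{The construction over the integers}\label{ss:construction}
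\begin{proof}[Proof of Theorem \ref{thm:dist}]
By Corollary \ref{cor:dist}, only the local existence of a relative kernel remains. Let $U\to\MK_{2t}$ be \'etale, with $U$ connected and affine. We may assume that the family $\cS\to U$ has a section and that $h$ is represented by $H$. Every vector of $\Ml$ is then the Mukai vector of a perfect complex on $\cS$.

Let $\cM\to U$ be the projective moduli space of Gieseker semistable sheaves of class $v_0$ \cite{La04}. Their rank $t$ and Euler characteristic $t+a^2$ are coprime. So they are all stable, and there is a universal sheaf $\mathcal E$. For such a sheaf $E$, the trace $\Ext^2(E,E)\to\HH^2(\sho)$ is an isomorphism by Serre duality. It maps the obstruction to deforming $E$ to the obstruction to deforming $\det E=H^{-a}$, which is zero. Thus $\cM\to U$ is smooth. By Mukai's arguments, which hold in any characteristic, its geometric fibers are K3 surfaces, and $\mathcal E[1]$ gives a relative equivalence $\Phi$ from $\cM$ to $\cS$; see \cite{Mu87} and \cite[Theorem 3.16]{LO15}.

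Choose a perfect complex $F$ on $\cS$ of class $w_1$, and set $\widehat H=\det\Phi^{-1}(F)$. The complex $\Phi^{-1}(F)$ has rank $\langle w_1,v_0\rangle=0$. On each geometric fiber we therefore have $\widehat H^2=w_1^2=2t$ and $\widehat H\cdot C=d(\Phi\sho_C)$ for every curve $C$. So $\widehat H$ is relatively ample, by Proposition \ref{prop:heart}(1) and the Nakai criterion.

Embed the function field $K$ of $U$ in $\bc$. The surface $\cS_\bc$ has Picard rank one, so it carries $\Pi_a$ by Theorem \ref{thm:rank1}(1). The functor $\Phi^{-1}\circ\Pi_a$ takes skyscraper sheaves to skyscraper sheaves. Hence
\begin{equation}\label{eq:Pi}
\Pi_a\cong\Phi\circ(\widehat H^{j}\otimes-)\circ f_*
\end{equation}
for an integer $j$ and a polarized isomorphism $f\colon\cS_\bc\to\cM_\bc$. By uniqueness, $\Pi_a$ is invariant under $\Aut(\bc/K)$, and therefore so is $f$. Thus $f$ is defined over $K$, and it extends over $U$ by Theorem \ref{thm:K3}(1),(2).

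The right-hand side of \eqref{eq:Pi} now defines an invertible kernel over $U$. It takes skyscraper sheaves to stable sheaves shifted by one. For every $\ell$, its cohomological action is a morphism of local systems on $U[1/\ell]$. This morphism is $\phi_a$ at the generic point, hence everywhere.
\end{proof}

The proof also shows that the notion of a distinguished autoequivalence does not depend on $\ell$.

\section{Group Actions in Families}\label{s:fam}
This section proves Theorems \ref{thm:ob} and \ref{thm:example}. A \emph{$B$-linear $\Stwo$-action} for a family $\pi\colon\cS\to B$ is a kernel $P$ with an isomorphism $\theta\colon P*P\to\one$, such that the two isomorphisms $\theta*P$ and $P*\theta$ from $P*P*P$ to $P$ agree. The general obstruction theory for such actions is developed in \cite[Section 3]{BP23}.

\subsection{The gerbe of actions}
Suppose that all fibers lie in $\MK_{2t,a}$. Call a kernel distinguished if its geometric fibers are. By Theorem \ref{thm:dist} and Lemma \ref{lem:rigid}, distinguished kernels form a $\Gm$-gerbe over $B$, and each of them locally admits an isomorphism $\theta\colon P*P\to\one$. Let $\beta\in\HH^2(B,\Gm)$ be the class of this gerbe.

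\begin{lemma}\label{lem:assoc}
If $P$ is distinguished, every isomorphism $\theta\colon P*P\to\one$ defines an action.
\end{lemma}
\begin{proof}
The ratio of $\theta*P$ and $P*\theta$ is a unit. By Lemma \ref{lem:rigid} it depends on neither $\theta$ nor $P$, so it is pulled back from a unit on $\MK_{2t,a}$. At a complex point, this unit is the obstruction for $\Pi_a$ to generate an action. By Theorem \ref{thm:rank1}(1) it equals $1$ at the generic points of the reduced stack $\MK_{2t,a}$, hence everywhere.
\end{proof}

Rescaling $P$ by a unit rescales $\theta$ by its square. The pairs $(P,\theta)$ with $P$ distinguished therefore form a $\mu_2$-gerbe $\mathcal G$ in the flat topology. We define $\ob$ to be its class. Its image in $\HH^2(B,\Gm)$ is $\beta$, so $2\beta=0$.

\begin{remark}
Conjugation by $P$ acts on $\Hom(\one,\one\otimes\omega)=\lambda$ by a unit on $\MK_{2t,a}$. This unit is $-1$ at complex points, hence everywhere. Over a field of characteristic different from $2$, Serre duality then shows that the Serre functor of the equivariant category is the twist by the sign character followed by $[2]$. So these actions give Enriques categories.
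\end{remark}

\subsection{The obstruction class}\label{ss:ob}
The following lemma applies to any family of K3 surfaces.

\begin{lemma}\label{lem:sqrt}
Let $P$ be a kernel with an isomorphism $\theta\colon P*P\to\one$. Let $D$ be a section of $\Pic_{\cS/B}$ such that $n=\chi(\sho(D),\Phi_P\sho(D))$ is odd on all fibers. Then $(P,\theta)$ functorially determines a square root of $\lambda$, on which an automorphism $\zeta\in\mu_2$ of $(P,\theta)$ acts by $\zeta$.
\end{lemma}
\begin{proof}
Locally on $B$, represent $D$ by a line bundle $L$, and put $E=\RHom_B(L,\Phi_PL)$. This is a perfect complex of rank $n$. Applying $\Phi_P$, then $\theta$, and then relative Serre duality gives
\[
E\cong\RHom_B(\Phi_PL,\Phi_P^2L)\cong\RHom_B(\Phi_PL,L)\cong E^\vee\otimes\lambda^{-1}[-2].
\]
Hence $(\det E)^2\cong\lambda^{-n}$. Automorphisms of $L$ act trivially on $E$, so $\det E$ and this isomorphism descend to $B$. The required square root is $\det E\otimes\lambda^{(n+1)/2}$, and $\zeta$ acts on it by $\zeta^n=\zeta$.
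\end{proof}

If $P$ induces $\phi_a$, we apply \eqref{eq:norm} to $x=(1,D,D^2/2+1)$ and obtain
\begin{equation}\label{eq:parity}
n\equiv m\,(D\cdot h)+t\,(m-1-D^2/2)\pmod 2.
\end{equation}
For odd $t$, this is odd when $D=mh$. For even $t$ the integer $m$ is odd, so $n\equiv D\cdot h$.

\begin{proof}[Proof of Theorem \ref{thm:ob}]
The first two assertions follow from Lemma \ref{lem:assoc} and the definition of $\ob$.

In the cases of (2), Lemma \ref{lem:sqrt} and \eqref{eq:parity} give a morphism from $\mathcal G$ to the gerbe of square roots of $\lambda$. It is the identity on $\mu_2$, so it is an equivalence. This proves (2).

We turn to (1). A scalar $c$ acting on a local representative $H$ of $h$ acts on $\det\mathrm R\pi_*H^j$ by $c^{j(j^2t+2)}$. Taking $j=1$ and $j=2$ gives $(t+2)\alpha=(8t+4)\alpha=0$. We recover the known bound (compare \cite{PI26})
\begin{equation}\label{eq:12}
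\gcd(t+2,12)\cdot\alpha=0,
\end{equation}
which holds for any polarized family. If $t$ is odd, then $3\alpha=0$, while $\beta=0$ by (2).

Let $t$ be even. Then $a$ is odd, and $m\equiv1\pmod4$ because $m$ is an odd divisor of $a^2+1$. By \eqref{eq:phi}, the complex $\Phi_P(\sho)$ has odd rank $r=-a^2-t$ and first Chern class $a(m+1)h$. So $P\mapsto\det\Phi_P(\sho)$ maps the gerbe of distinguished kernels to the gerbe of line bundles representing $a(m+1)h$, and it raises automorphisms to the power $r$. Hence $r\beta=a(m+1)\alpha$. Since $2\beta=0$, $12\alpha=0$ and $3a(m+1)\equiv6\pmod{12}$, we get $\beta=3r\beta=6\alpha$.
\end{proof}

\subsection{Families without a global involution}\label{ss:example}
For a unimodular lattice $\Gamma$, the function $q(x)=x^2\bmod4$ is a $\bz/4$-valued quadratic form on $\Gamma/2\Gamma$. We use the classification of such non-degenerate forms \cite{Bro72}, \cite[Section 3.6]{Ni79}. Each has an additive Brown invariant in $\bz/8$, which for $\Gamma/2\Gamma$ is the signature of $\Gamma$. Two forms of the same rank with the same Brown invariant are isometric, provided that this invariant is not divisible by $4$.

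\begin{proposition}\label{prop:auto}
Each $\MK_{2t,a}$ contains a complex point $(S,H)$ such that $S$ has a non-symplectic involution $g$ acting trivially on $\NS(S)$. If $t$ is even, one can also require a divisor $D$ with $D\cdot H$ odd.
\end{proposition}
\begin{proof}
As $tm-a^2=1$, the lattice spanned by $w_1,w_2$ has an orthogonal basis $v_1,v_2$ of vectors of square $2$. Comparing discriminants shows that $v_1,v_2,\xi_a$ span a sublattice of index two in $\Ml$. So $\Ml$ is obtained by adjoining $(\eta+\xi_a)/2$ for some $\eta\in\{v_1,v_2,v_1+v_2\}$. Evenness forces $\eta=v_1+v_2$ for even $t$. For odd $t$ we may assume that $\eta=v_1$.

Let $I$ be the odd unimodular lattice of signature $(4,8)$, and denote two of its positive orthonormal basis vectors by $v_1,v_2$. Let $J=D_{12}^+$ be the lattice of vectors in $\bz^{12}\cup(\frac12+\bz)^{12}$ with even coordinate sum. It is unimodular and has minimum $2$. The signatures of $I$ and $J$ are both $4$ modulo $8$. We claim that there are a primitive $y\in J$ with $y^2=t$ and an isometry $\gamma\colon I/2I\to J/2J$ with $\gamma(\eta)=y$.

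Suppose that $t$ is odd, so that $t\equiv1\pmod4$ and $t\geq5$. Write $4t-9$ as a sum of three odd squares $y_1^2+y_2^2+y_3^2$. Take $y=\frac12(y_1,y_2,y_3,1,\dots,1,\pm1)$, with the sign chosen so that $y\in J$. Then $y$ is primitive and $q(y)=q(v_1)=1$. The orthogonal complements of $y$ and $v_1$ modulo $2$ both have Brown invariant $3$, so $\gamma$ exists.

Suppose that $t$ is even, so that $t\equiv2\pmod4$. By the four-square theorem, take $y=(1,y_1,\dots,y_4,0,\dots,0)$ with $y^2=t$. It is primitive in $J$. Choose the signs in $c=\frac12(\pm1,1,\dots,1,3,\pm1)$ so that $c\cdot y$ is odd and $c\in J$. Then $c$ and $y-c$ are orthogonal modulo $2$, and both have $q=1$. The complements of the pairs $(c,y-c)$ and $(v_1,v_2)$ both have Brown invariant $2$. This proves the claim.

Now consider
\[
\Lambda=\{(x,x')/2\ :\ x\in I,\ x'\in J,\ \gamma(x)\equiv x'\bmod2\}\subset\bigl(I(2)\oplus J(-2)\bigr)\otimes\bq.
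\]
It is even and unimodular of signature $(4,20)$. The saturation of the span of $v_1,v_2,y$ in $\Lambda$ is obtained by adjoining $(\eta,y)/2$. So $\xi_a\mapsto y$ defines a primitive embedding $\Ml\subset\Lambda$.

Let $I_0\subset I(2)$ be the complement of $v_1,v_2$. It has signature $(2,8)$. By the surjectivity of the period map, a very general period in $I_0\otimes\bc$ gives a K3 surface $S$ with Mukai lattice $\Lambda$, transcendental lattice $I_0$, and $\Ml=\HH^0\oplus\bz H\oplus\HH^4$. Here $\ker Z=J(-2)$ has no roots. In particular no root of $\NS(S)$ is orthogonal to $H$, so we may choose the marking so that $H$ is ample. Then $(S,H)\in\MK_{2t,a}$ by Lemma \ref{lem:root}.

The isometry $\phi_a\circ(\id_I\oplus-\id_J)$ of $\Lambda$ is $-1$ on $I_0$ and $+1$ on $\Num(S)=I_0^\perp$. By the Torelli theorem it comes from an involution $g$ of $S$. Finally, take a vector $x=(v_1,x')/2\in\Lambda$. It lies in $\Num(S)$, and $\langle x,\phi_ax\rangle=1-x^2$ is odd. For even $t$, equation \eqref{eq:norm} shows that $d(x)$ is odd, so the divisor part of $x$ has odd degree.
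\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take $(S,H,g)$ as in Proposition \ref{prop:auto}, and let $B=Y/\iota$ be an Enriques surface with K3 cover $Y$. Put $\cS=(S\times Y)/(g\times\iota)\to B$. Every line bundle on $S$ is $g$-invariant, hence can be linearized, and so descends to $\cS$. The Hodge bundle of this family corresponds to the sign character, so $\lambda=\omega_B$. This is not a square in $\Pic(B)\cong\bz^{10}\oplus\bz/2$. By Lemma \ref{lem:sqrt} and \eqref{eq:parity}, no relative involution induces $\phi_a$.
\end{proof}

\section{Autoequivalences of Finite Order}\label{s:fin}
This section proves Theorem \ref{thm:main}. We first spread a given autoequivalence over a neighborhood in moduli, and then compare it with $\Pi_a$ along a curve crossing a Noether--Lefschetz divisor.

\subsection{Deformation}
Let $k$ be a countable algebraically closed field. Let $W$ be its ring of Witt vectors in positive characteristic, and let $W=k$ otherwise. Step 2 below is the method of Lieblich and Olsson \cite[Sections 5 and 6]{LO15}.

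\begin{proposition}\label{prop:deform}
Let $(S,H)\in\MK_{2t}(k)$, and let $\Pi$ be an anti-primitive autoequivalence with $\Pi^n\cong\id$ for some $n\geq1$. Then $\Pi$ extends to a kernel $P$ with $P^{*n}\cong\one$ over an \'etale neighborhood of $(S,H)$ in $\MK_{2t}\otimes W$.
\end{proposition}
\begin{proof}
\emph{Step 1: the isometry $\tau=\Pi|_\Ml$ acts as $-1$ on $\Ml^\vee/\Ml$.} Let $cH$ be the divisor part of $\tau(0,H,0)$. We must show that $2t$ divides $c+1$. The trace of $\Pi$ on cohomology is an intersection number on $S\times S$. So the trace on $H^\perp$ is $-21$ in $\ell$-adic cohomology for every $\ell$, and also in crystalline cohomology. Since $\Pi$ has finite order, it is $-1$ on $H^\perp$ in all these theories. The component $\HH^2\to\HH^2$ of its action is therefore
\[
x\longmapsto-x+\frac{c+1}{2t}(x\cdot H)H.
\]
Let $P_0$ be the kernel of $\Pi$, with $\det P_0=L_1\boxtimes L_2$. The same component is induced by the integral cycle $c_1(L_1)\times c_1(L_2)-c_2(P_0)$. So it preserves the integral $\ell$-adic and crystalline lattices. They are unimodular, and $H$ is primitive in them. Hence $2t\mid c+1$.

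\emph{Step 2: deformation of the source.} Let $\cS\to V$ be the universal deformation of $(S,H)$ over $W$. The scheme $V$ is complete local, normal and flat over $W$. The stack $\mathcal D$ of perfect complexes on the fibers with scalar endomorphisms and no negative self-extensions is a $\Gm$-gerbe over an algebraic space \cite{Li06}. The map $x\mapsto\Pi(\sho_x)$ identifies $S$ with an open subspace of the closed fiber of this space \cite[Section 5]{LO15}. The space is smooth over $V$ along $S$, by the trace argument of Section \ref{ss:construction}, since $\det\Pi(\sho_x)$ is a power of $H$. We obtain a formal deformation $\cS'$ of $S$ over $V$.

Choose perfect complexes $F_0,F_1$ on $\cS$ with Mukai vectors $\tau v(\sho_S)$ and $\tau v(H^{-1})$. The line bundles $\det\RHom(F_j,-)$ on $\mathcal D$ have weight one along $S$. Their pullbacks under $x\mapsto\Pi(\sho_x)$ are $\sho_S$ and $H$. The first trivializes the gerbe over $\cS'$ and gives a universal complex extending $P_0$. The second then extends $H$ to $\cS'$. By Grothendieck's existence theorem and its version for complexes \cite{Li06}, we obtain a polarized family $(\cS',H')$ over $V$ and a relative equivalence $\Phi$ from $\cS'$ to $\cS$ extending $\Pi$.

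\emph{Step 3: identification of the two families.} Embed the function field $K$ of $V$ in $\bc$. Over $\bc$, the functor $\Phi$ induces a Hodge isometry $\varphi$ of Mukai lattices that restricts to $\tau$ on $\Ml$. By Step 1, the map $\id_\Ml\oplus(-\varphi|_{H'^\perp})$ is also an integral Hodge isometry. The Torelli theorem gives a unique polarized isomorphism $f\colon\cS'_\bc\to\cS_\bc$ inducing $-\varphi$ on $H'^\perp$. This condition can be read in $\ell$-adic cohomology, so $f$ is defined over $K$. It extends over $V$ by Theorem \ref{thm:K3}(2).

On the closed fiber $f$ acts trivially on $\HH^2(S,\bq_\ell)$, so it is the identity. Thus $\Phi\circ f^*$ extends $\Pi$ over $V$. Artin approximation gives an extension $P$ over an \'etale neighborhood. After shrinking, $P^{*n}\cong\one$ by Lemma \ref{lem:rigid}.
\end{proof}

\subsection{The residue of an involution}\label{ss:res}
Let $R=\bc[[z]]$ and $K=\bc((z))$. Let $\cS\to\Spec R$ be a projective family of K3 surfaces with closed fiber $S$. Assume that every Hodge endomorphism of the transcendental lattice of $S$ is multiplication by an integer. For a Hodge endomorphism $c$ of the Mukai lattice $\Mukai(S,\bz)$, we write $c_\tr$ for this integer and $c^\dagger$ for the adjoint.

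For a kernel $P$ over $R$, let $\phi_P$ be the endomorphism of $\Mukai(S,\bz)$ induced by its closed fiber. Let $P^\dagger$ be $P^\vee[2]$ with the two factors exchanged. Then $(P*Q)^\dagger\cong Q^\dagger*P^\dagger$, and $P^\dagger$ is the inverse of $P$ when $P$ is invertible. Every kernel over $K$ extends to $R$, because $\cS\times_R\cS$ is regular. An extension of an invertible kernel need not be invertible.

Let $P,P'$ be kernels over $R$, and let $u\colon P_K\to P'_K$ be an isomorphism. Then $\phi_P=\phi_{P'}$ by specialization. Choose $j$ such that $z^ju$ extends to a morphism $\tilde u\colon P\to P'$. Its cone is supported on the closed fiber, so by d\'evissage it has a class in $K_0(S\times S)$. Let $c$ be the Hodge endomorphism of $\Mukai(S,\bz)$ induced by this class, and put
\[
[u]=c-j\phi_P.
\]
Two extensions of $z^ju$ agree after multiplication by a power of $z$, and the cone of $z\colon P\to P$ is the closed fiber of $P$. So $[u]$ is well defined. It is additive under composition, and it satisfies
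\begin{equation}\label{eq:rules}
[zu]=[u]+\phi_P,\qquad[Q*u*Q']=\phi_Q[u]\phi_{Q'},\qquad[u^\dagger]=[u]^\dagger.
\end{equation}
The second rule is the projection formula. The third follows from $\Cone(\tilde u^\dagger)\cong\Cone(\tilde u)^\dagger[1]$ and $(i_*F)^\vee\cong i_*F^\vee[-1]$, where $i$ is the inclusion of the closed fiber.

Now let $\Pi$ be an involution of $\Db(\cS_K)$. Extend its kernel to a kernel $P$ over $R$, and choose an isomorphism $u\colon P_K^\dagger\to P_K$. The \emph{residue} of $\Pi$ is the function
\[
\res_\Pi\colon\Mukai(S,\bz)\to\bz/2,\qquad x\longmapsto\langle x,[u]x\rangle+[u]_\tr\langle x,\phi_Px\rangle.
\]

\begin{lemma}\label{lem:res}
The residue does not depend on $P$ or $u$. Its vanishing is invariant under conjugation by autoequivalences of $\Db(\cS_K)$. It vanishes if $P$ can be chosen with $P^{*n}\cong\one$ for some $n\geq1$.
\end{lemma}
\begin{proof}
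Multiplying $u$ by a scalar of valuation $j$ adds $j\phi_P$ to $[u]$. This does not change the residue, because $(\phi_P)_\tr=\pm1$. Given another extension $P'$ and an isomorphism $v\colon P_K\to P'_K$, we may use $vuv^\dagger$. Its class is $[u]+[v]+[v]^\dagger$, so both terms of the residue change by even numbers.

Let $Q$ extend the kernel of an autoequivalence $\Psi$ over $K$. Then $\phi_Q$ is an isometry, by specialization. Using $Q*P*Q^\dagger$ and $Q*u*Q^\dagger$, we find that $\res_{\Psi\Pi\Psi^{-1}}=\res_\Pi\circ\,\phi_Q^{-1}$.

Finally, suppose that $P^{*n}\cong\one$, and choose an isomorphism $v\colon\one_K\to(P*P)_K$. As $\phi_P^2=\id$, we have $[v^{*n}]=n[v]$. Under $P^{*2n}\cong\one$ the map $v^{*n}$ is a scalar, so $[v]$ is an integer multiple of the identity. For $u=v*P^\dagger$, the class $[u]$ is then a multiple of $\phi_P$, and the residue vanishes.
\end{proof}

\begin{proposition}\label{prop:nonzero}
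Suppose in addition that $(S,H)\in\NL_a$ has Picard rank two. Suppose that $\cS$ is the completion of a polarized family over a smooth curve, along which only the multiples of $H$ in $\NS(S)$ deform to first order. Then the distinguished involution $\Pi_a$ of $\Db(\cS_K)$ has non-zero residue, provided that $\cS_K$ lies in $\MK_{2t,a}$.
\end{proposition}
\begin{proof}
\emph{Step 1: the category $\cR$.} The lattice $\ker Z$ has rank two. By \eqref{eq:ker}, it contains a primitive vector $\xi_a$ that pairs evenly with all of it. So its discriminant is even, and it cannot contain $A_2(-1)$. Any two non-proportional roots in it are therefore orthogonal.

Non-isomorphic simple objects $A,A'$ of $\cR$ satisfy $\langle v(A),v(A')\rangle=\dim\Ext^1(A,A')$, so their classes are distinct roots of positive rank. Together with Lemma \ref{lem:R}, this shows that $\cR$ has one or two simple objects $A_j$, and that in the second case $\RHom(A_1,A_2)=0$. Put $\delta_j=v(A_j)$, and let $T$ be the product of the commuting spherical twists $T_{A_j}$.

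\emph{Step 2: one has $\Pi_a^2\cong T^2$ on $S$.} We first check that $T(\cA^+)=\cA^-$. The objects $B_j=A_j[1]$ are simple in $\cA^+$. For $E\in\cA^+$ there is a triangle
\[
\bigoplus_j\bigoplus_{i=0}^2\Hom(B_j,E[i])\otimes B_j[-i]\longrightarrow E\longrightarrow TE,
\]
and the part with $i=0$ injects into $E$. So $TE$ is an extension of an object of $\cR$ by an object $E'\in\cA^+$. Moreover
\[
\Hom(A_j,\mathcal H^{-1}E')=\Hom(B_j,E')=\Hom(B_j,TE)=\Hom(B_j[1],E)=0.
\]
Thus $\mathcal H^{-1}E'\in\cF^-$, and both $E'$ and $TE$ lie in $\cA^-$. An inclusion of hearts is an equality.

By Corollary \ref{cor:dist}, $\Pi_a(A_j)[1]$ is a simple object of $\cR$ of class $\delta_j$, so it is $A_j$. Hence $\Pi_a$ commutes with $T$. The functor $T^{-1}\Pi_a$ preserves $\cA^+$, and its square $T^{-2}\Pi_a^2$ is cohomologically trivial. So $\Pi_a^2\cong T^2$ by Lemma \ref{lem:trivial}.

\emph{Step 3: the residue.} Since $\Ml\cap\ker Z=\bz\xi_a$ has no roots, $c_1(A_j)$ is not a multiple of $H$. So $A_j$ does not deform to first order along the curve. In this situation Huybrechts and Thomas construct a relative kernel
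\[
L_j=\Cone\bigl(i_*(A_j^\vee\boxtimes A_j)[-1]\to\one\bigr)
\]
whose closed fiber is the kernel of $T_{A_j}^2$ \cite[Propositions 2.7 and 2.9, and their proofs]{HT06}. The natural map $\one\to L_j$ is an isomorphism over $K$, with class $x\mapsto-\langle\delta_j,x\rangle\delta_j$.

Let $P$ be a distinguished kernel over $R$, which exists by Theorem \ref{thm:dist}. By Step 2 and Lemma \ref{lem:rigid}, $P*P$ is the convolution of the $L_j$. Convolving the resulting map $\one\to P*P$ with $P^\dagger$ gives $u\colon P^\dagger\to P$ with
\[
[u](x)=-\sum_j\langle\delta_j,\phi_ax\rangle\delta_j=\sum_j\langle\delta_j,x\rangle\delta_j.
\]
So $[u]_\tr=0$, and $\res_{\Pi_a}(x)\equiv\langle\sum_j\delta_j,x\rangle$. The vector $\sum_j\delta_j$ has square $-2$ or $-4$, so it is not divisible by two. As $\Mukai(S,\bz)$ is unimodular, the residue is non-zero.
\end{proof}

\begin{proposition}\label{prop:noroot}
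Let $U\to\MK_{2t}\otimes\bc$ be \'etale, and let $P$ be a fiberwise anti-primitive kernel over $U$ with $P^{*n}\cong\one$ for some $n\geq1$. Then no fiber has an algebraic root $\delta$ with $\Phi_P(\delta)=-\delta$.
\end{proposition}
\begin{proof}
Suppose that $\delta$ exists. By Theorem \ref{thm:rank1}(2), applied to a nearby fiber, the anti-invariant part of $\Ml$ is generated by a vector of square $-2t$. So $\delta\notin\Ml$, and $\delta$ stays algebraic along a smooth local divisor. Move to a very general point $(S,H)$ of this divisor. There the Picard rank is two, and the transcendental lattice has only integers as Hodge endomorphisms.

Choose a smooth connected curve in $U$ that crosses the divisor transversally at this point and also contains a point of Picard rank one. Its completion gives a family $\cS\to\Spec R$ as above, and $\cS_{\bar K}$ has Picard rank one. As $\bar K\cong\bc$, Theorem \ref{thm:rank1}(2) gives $\Phi_P\cong\Psi\Pi_a\Psi^{-1}$ over $\bar K$, for some $a$ and some $\Psi$.

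We claim that $\Psi$ is defined over $K$. The Galois group of $K$ acts trivially on $\ell$-adic cohomology, by smooth base change. It acts trivially on $\Aut^0$, by Theorem \ref{thm:rank1}(3). So for $g$ in the Galois group, the element $\Psi^{-1}\circ{}^g\Psi$ lies in $\Aut^0$ and centralizes it. By Theorem \ref{thm:rank1}(3) again, it is a shift. This shift is trivial, since the kernels of $\Psi$ and ${}^g\Psi$ have cohomology in the same degrees. Thus $\Psi$ is Galois invariant. By Lemma \ref{lem:rigid}, the obstruction to descending its kernel lies in $\Br(K)=0$. This proves the claim, and the same lemma gives $\Phi_P\cong\Psi\Pi_a\Psi^{-1}$ over $K$.

Let $Q$ extend the kernel of $\Psi$ over $R$. Then $\phi_Q^{-1}(\delta)$ is a root in $\ker Z$, so $(S,H)\in\NL_a$. On the other hand $\cS_K\in\MK_{2t,a}$, as its geometric Picard rank is one. Proposition \ref{prop:nonzero} shows that $\res_{\Pi_a}\neq0$. But $\Pi_a$ is conjugate over $K$ to $\Phi_P$, so its residue vanishes by Lemma \ref{lem:res}. This is a contradiction.
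\end{proof}

\subsection{The Bridgeland--Enriques general loci}\label{ss:main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (3). Since $\HH^2(k,\mu_2)$ injects into $\Br(k)$, Theorem \ref{thm:ob} gives $\ob=0$. Together with Theorem \ref{thm:dist}, this proves (2). Clearly (2) implies (1).

Let $\Pi$ be as in (1). Over $\bar k$, the data $(S,H,\Pi)$ descend to a countable algebraically closed subfield, over which we apply Proposition \ref{prop:deform}. We obtain a connected \'etale neighborhood $U\to\MK_{2t}\otimes W$ and a kernel $P$ of finite order over $U$. Its cohomological action is locally constant. So it is anti-primitive on every fiber, and its restriction $\tau$ to $\Ml$ is constant.

Embed $W$ in $\bc$, and apply Theorem \ref{thm:rank1}(2) to a complex fiber of Picard rank one. It shows that $\tau$ is conjugate in $\mathrm O(\Ml)$ to the reflection in some $\xi_a$. So $\tau$ is the reflection in a vector $\xi$ with $\xi^2=-2t$ and $\langle\xi,\Ml\rangle\subset t\bz$. That is, for some integers $b,n_1,n_2$,
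\begin{equation}\label{eq:tau}
\tau(x)=x+\tfrac1t\langle x,\xi\rangle\,\xi,\qquad\xi=(tn_1,-bH,tn_2),\qquad b^2+1=tn_1n_2.
\end{equation}
In particular $b$ is admissible.

Suppose that $(S,h)\in\NL_b$, and take $D$ and $r$ as in \eqref{eq:NL} for $b$. Then $\delta=(rn_1,-D,rn_2)$ is a root, and $\delta-\frac rt\xi$ lies in the primitive cohomology. Hence $\Pi(\delta)=-\delta$. In positive characteristic, lift $(S,H,D)$ to a finite extension of $W$. The lift factors through $U$, because $U$ is \'etale. So in every characteristic we obtain a complex point of $U$ with an anti-invariant algebraic root. This contradicts Proposition \ref{prop:noroot}. Therefore $(S,h)\in\MK_{2t,b}$.

It remains to show that $6\alpha=0$ in $\Br(k)$. For odd $t$ this follows from \eqref{eq:12}. Let $t$ be even. Then $b$ is odd, and $n_1n_2\equiv1\pmod4$ because $n_1n_2$ is a positive odd divisor of $b^2+1$. By \eqref{eq:tau}, the line bundle $\det\Pi(\sho_S)$ on $S$ has class $b(n_1+n_2)h$, and $b(n_1+n_2)\equiv2\pmod4$. Together with $12\alpha=0$, this gives $6\alpha=0$.
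\end{proof}

\begin{corollary}\label{cor:odd}
Let $t\geq3$ be odd, and let $\cS\to B$ be a polarized family of degree $2t$ over a connected scheme. There is a fiberwise anti-primitive relative involution if and only if $B$ maps to a single $\MK_{2t,a}$ and $\lambda$ is a square in $\Pic(B)$. In that case one such involution generates a $B$-linear $\Stwo$-action.
\end{corollary}
\begin{proof}
Sufficiency and the last assertion follow from Theorem \ref{thm:ob}. Conversely, let $P$ be such an involution. Its action $\tau$ on $\Ml$ is determined by the numbers $\chi(H^i,\Phi_PH^j)$, so it is constant on $B$. Write it as in \eqref{eq:tau}. The preceding proof shows that every fiber lies in $\MK_{2t,b}$. Equation \eqref{eq:tau} also gives
\[
\chi(H^j,\Phi_PH^j)\equiv(j+1)n_1+n_2\pmod2.
\]
Since $4$ does not divide $b^2+1$, the integers $n_1$ and $n_2$ are not both even. So this number is odd for $j=0$ or $j=1$, and $\lambda$ is a square by Lemma \ref{lem:sqrt}.
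\end{proof}

\end{document}
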